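# Bisimulation for impure simplicial complexes is ternary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impure simplicial complexes carry a three-valued epistemic logic in which statements about crashed agents are undefined. Bílková, van Ditmarsch, Kuznets and Randrianomentsoa showed that ordinary bisimulation does not match this logic. They asked for a matching model equivalence and for a van Benthem theorem. We solve both problems. The matching equivalence is given by a ternary relation with three local clauses, and it is decidable in cubic time. Arity three is necessary: with 28 or more agents, no locally checkable coinductive system of binary relations captures modal equivalence. This lower bound is unconditional. Finally, the logic is exactly the bisimulation-invariant fragment of a weak Kleene first-order logic, both over all models and over finite models.

## 1. Background

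The *local language* $L^-$ is the usual language of multi-agent knowledge, interpreted on impure simplicial complexes with a third value "undefined". Its semantics is due to van Ditmarsch and Kuznets [2]. It was axiomatized in [3] and compared with two-valued semantics in [4].

The best previous results on its expressive power are those of Bílková, van Ditmarsch, Kuznets and Randrianomentsoa [1]. They show that ordinary bisimilarity implies $L^-$-equivalence, and that the converse fails even for very small models. They argue by examples that one cannot repair this by exempting some moves from the back-and-forth clauses according to a local test. They then prove a Hennessy–Milner theorem for a larger language, with atoms saying which agents are alive. Yang [5] later proved one for a term-modal language that can also express this.

For $L^-$ itself, [1] leaves open a matching notion of model equivalence. It also asks which three-valued first-order fragment corresponds to the modal formulas, and raises the complexity of checking bisimilarity. To our knowledge, these questions have remained open for $L^-$. Theorems A–C below answer them without changing the language.

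**Sources of techniques.** Simulations and products are known to govern tree-shaped conjunctive queries and Horn description logics [6, 7]. Our lower bound adapts the encoding of alternation by product simulations [8, 9]. An abstract arity hierarchy for modal fixed-point logic was proved by Lange [10]. Theorem C is an analogue of the van Benthem–Rosen theorem [11, 12], and Lemma 6 uses the covering method of Dawar and Otto [13]. The main new construction for Theorem C is Proposition 5.

## 2. Definitions and results

Fix a finite set $A$ of at least two agents, also called colours. Each agent $a$ has its own nonempty set of atoms $p_a,\dots$

A *model* is a nonempty simplicial complex with a colouring $\chi$ of the vertices by agents that is injective on faces. Each $a$-coloured vertex carries a valuation of the atoms of $a$. *Facets* are maximal faces. For a face $X$, let $X_a$ be its $a$-vertex and $X|B$ its restriction to the colours in $B$. Write $X\sim_a Y$ if $X$ and $Y$ share an $a$-vertex. We identify a vertex $v$ with the face $\{v\}$, and compare two models inside their disjoint union.

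The formulas of $L^-$ are
$$\varphi::=p_a\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Diamond_a\varphi ,$$
where $\Diamond_a$ is the $\widehat K_a$ of [1]. Truth values are ordered $\bot<0<1$, and $\bot$ means *undefined*. The value $\varphi(X)$ at a face $X$ is defined as follows.

- $p_a(X)$ is the value of $p_a$ at $X_a$, or $\bot$ if $a\notin\chi(X)$.
- $\neg$ and $\wedge$ are classical on $\{0,1\}$ and return $\bot$ if any argument is $\bot$.
- $(\Diamond_a\varphi)(X)=\max\{\varphi(Y): Y\text{ a facet},\ Y\sim_aX\}$, with $\max\emptyset=\bot$.

On facets this is the semantics of [1].

Every $\varphi$ is a Boolean combination of *basic* formulas $p_a$ and $\Diamond_a\psi$, whose values depend only on $X_a$. Let $A(\varphi)$ be the set of these agents $a$. Then $\varphi(X)=\bot$ unless $A(\varphi)\subseteq\chi(X)$, in which case $\varphi(X)=\varphi(X|A(\varphi))$. Hence the maximum above may equally be taken over all faces.

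Let $D(X)$ be the set of formulas defined at $X$. Write $X\sqsubseteq Y$ if every formula true at $X$ is true at $Y$. Using negation, this says that $\varphi(Y)=\varphi(X)$ for all $\varphi\in D(X)$. *Modal equivalence* $X\equiv Y$ means $X\sqsubseteq Y\sqsubseteq X$. A subscript $k$ restricts these notions to modal depth at most $k$.

An *ordinary bisimulation* relates facets with the same colours and valuations, and satisfies back and forth for each $\sim_a$. Its $k$-round approximation is *$k$-bisimilarity*.

The *facet structure* of a model has the facets as elements, the relations $\sim_a$, and predicates "$p_a$ is true". FO denotes classical first-order logic with equality over facet structures.

### Ternary bisimulation

**Definition.** A *ternary bisimulation* is a set $R$ of triples of facets such that every $(X,Z,Y)\in R$ satisfies:

- **Atoms.** If $a\in\chi(X)\cap\chi(Z)$, then $a\in\chi(Y)$, and $X_a$ and $Y_a$ have the same valuation.
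- **Forth.** For all facets $X'\sim_aX$ and $Z'\sim_aZ$, there is $Y'\sim_aY$ with $(X',Z',Y')\in R$.
- **Swap.** $(Y,X,X)\in R$.

Write $X\preceq Y$ if some ternary bisimulation contains $(X,X,Y)$. Call $X$ and $Y$ *ternary bisimilar* if $X\preceq Y\preceq X$.

The middle facet is a witness of definedness: $Y$ must reproduce what $X$ says in formulas that are also defined at $Z$.

A symmetric ordinary bisimulation $B$ gives the ternary bisimulation $\{(X,Z,Y):X\,B\,Y\}$. For a new case, take the counterexample of [1]. One model is a triangle $Y$ with an edge $X$ attached at one vertex. The other is a single triangle $Y'$. Equally coloured vertices have equal valuations. Take all triples over $\{X,Y,Y'\}$ except those consisting of two triangles followed by $X$. This is a ternary bisimulation, so $Y$ and $Y'$ are ternary bisimilar.

Call a model *saturated* if the following holds for every vertex $v$ and set $\Gamma$ of formulas: if each finite subset of $\Gamma$ is true at some facet containing $v$, then so is $\Gamma$. Star-finite models, in which every vertex lies in finitely many facets, are saturated. So are models with an $\omega$-saturated facet structure.

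**Theorem A.** *In every model, $X\preceq Y$ implies $X\sqsubseteq Y$. In saturated models the converse holds, so ternary bisimilarity coincides with modal equivalence.*

*On a model with $n$ facets, these relations can be computed in time $O(|A|n^3)$, once vertex valuations have been compared. For inequivalent facets, a distinguishing formula with $O(n^4)$ distinct subformulas can be computed in polynomial time.*

### Binary relations do not suffice

A *binary scheme* consists of binary relation symbols $R_1,\dots,R_m$ and FO formulas $\Phi_1(x,y),\dots,\Phi_m(x,y)$. These formulas may use the $R_j$ positively, and may use predicates "has the same $a$-valuation as". Each quantifier must range over the $\sim_a$-neighbours of another variable, for some $a$. There is no restriction on the number of variables or on quantifier depth.

A *solution* interprets the $R_i$ so that all implications $R_i(x,y)\to\Phi_i(x,y)$ hold. The scheme *relates* $X$ to $Y$ if $R_1(X,Y)$ holds in some solution.

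Bisimulation, mutual simulation, ready simulation and nested simulations are binary schemes. So are their variants that exempt moves by first-order tests on bounded neighbourhoods. Ternary bisimulation has the same form, with arity three.

**Theorem B.** *Let $|A|\ge28$. No binary scheme relates exactly the modally equivalent facets of finite models, even of one-dimensional ones. Moreover, modal equivalence on finite models is P-complete.*

### The van Benthem theorem

Let WK be the first-order language
$$\alpha::=p_a(x)\mid x\sim_ay\mid\neg\alpha\mid\alpha\wedge\alpha\mid\exists x\,\alpha .$$
Atoms $p_a(x)$ and the connectives are interpreted as in $L^-$, that is, by the weak Kleene tables. The atom $x\sim_ay$ has value $1$ when it holds and $\bot$ otherwise. The quantifier $\exists$ takes the maximum over all facets. With these conventions, the usual translation $\exists y(x\sim_ay\wedge\varphi(y))$ of $\Diamond_a\varphi$ preserves all three values.

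**Theorem C.** *The following hold over the class of all models, and also over the class of finite models.*

1. *A WK formula with exactly one free variable is invariant under ordinary bisimulation if and only if some formula of $L^-$ has the same value at every facet.*
2. *An FO formula $\tau(x)$ is invariant under ternary bisimilarity if and only if it is equivalent to a classical Boolean combination of statements "$\varphi$ is true", with $\varphi\in L^-$.*
3. *An FO formula $\tau(x)$ is preserved along $\preceq$ if and only if it is equivalent to a finite classical disjunction of such statements.*

## 3. Proof of Theorem A

### Soundness

Let $R$ be a ternary bisimulation. We prove by induction on $\varphi$ that
$$(X,Z,Y)\in R\ \text{ and }\ \varphi\in D(X)\cap D(Z)\quad\Longrightarrow\quad\varphi(Y)=\varphi(X).$$
Atoms and connectives are immediate.

Let $\varphi=\Diamond_a\psi$. Choose $X'\sim_aX$ with $\psi(X')=\varphi(X)$, and $Z'\sim_aZ$ at which $\psi$ is defined. Forth and induction give $Y'\sim_aY$ with $\psi(Y')=\psi(X')$. Thus $\varphi(Y)\ge\varphi(X)$, and in particular $\varphi\in D(Y)$. The same argument now applies to $(Y,X,X)\in R$ and gives $\varphi(X)\ge\varphi(Y)$.

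Taking $Z=X$ shows that $\preceq$ implies $\sqsubseteq$.

### Completeness

In a saturated model, let $R$ consist of the triples $(X,Z,Y)$ such that
$$D(X)\cap D(Z)\subseteq D(Y),\qquad\text{and }X,Y\text{ agree on }D(X)\cap D(Y).$$
If $X\sqsubseteq Y$, then $(X,X,Y)\in R$. Atoms and Swap are immediate.

For Forth, let $(X,Z,Y)\in R$, $X'\sim_aX$ and $Z'\sim_aZ$. For facets $U\sim_aY$, put $E(U)=D(X')\cap D(U)$.

The set $D(X')\cap D(Z')$ is closed under conjunction. For each member $\varphi$, we have $\Diamond_a\varphi\in D(X)\cap D(Z)\subseteq D(Y)$. Saturation, applied to the formulas $\varphi\vee\neg\varphi$, gives $U\sim_aY$ with
$$E(U)\supseteq D(X')\cap D(Z').$$
In the same way, the union of a chain of sets $E(U)$ is contained in another such set. By Zorn's lemma, we may take $E(U)$ maximal subject to the displayed inclusion.

Let $\Gamma$ be the set of members of $E(U)$ that are true at $X'$. For $\varphi\in\Gamma$, the formula $\Diamond_a\varphi$ is true at $X$ and defined at $Y$. It is therefore true at $Y$. Since $\Gamma$ is closed under conjunction, some facet $Y'\sim_aY$ satisfies all of $\Gamma$.

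Each member of $E(U)$, or its negation, lies in $\Gamma$. So $E(Y')\supseteq E(U)$, and $X',Y'$ agree on $E(U)$. Maximality gives $E(Y')=E(U)$. Hence $(X',Z',Y')\in R$.

### The algorithm

Start with all triples and delete those that violate a clause, until none does. What remains is the greatest ternary bisimulation.

For each $a$-vertex $y$ and facets $X',Z'$ containing colour $a$, maintain the number of facets $Y'\ni y$ for which $(X',Z',Y')$ survives. When this number reaches zero, mark $(X'_a,Z'_a,y)$. When a vertex triple is first marked, delete all facet triples having those $a$-vertices. When $(Y,X,X)$ is deleted, delete every $(X,Z,Y)$.

Each deletion changes at most $|A|$ counters, and each facet triple is visited $O(|A|)$ times. The total time is $O(|A|n^3)$.

### Distinguishing formulas

To each deleted triple $(X,Z,Y)$ we attach a *certificate*: a formula true at $X$ that is either

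- (I) defined at $Z$ and undefined at $Y$, or
- (II) false at $Y$.

For a violation of Atoms, use a literal. For Swap, the certificate of $(Y,X,X)$ must have type (II), and we use its negation.

Suppose Forth fails for $a,X',Z'$. Then all triples $(X',Z',Y')$ with $Y'\sim_aY$ already have certificates. Let $\theta$ be the conjunction of those of type (I), together with an $a$-literal true at $X'$. If $\theta$ is undefined at every such $Y'$, then $\Diamond_a\theta$ is a certificate of type (I).

Otherwise we use a greedy conjunction, as in [1]. While $\theta$ is true at some such $Y'$, conjoin the certificate of $(X',Z',Y')$, which must have type (II). This makes $\theta$ false at $Y'$, and it never becomes true there again. At the end, $\theta$ is true at $X'$, defined at some $Y'$, and true at no $Y'$. So $\Diamond_a\theta$ has type (II).

Each deletion adds $O(n)$ subformulas. A certificate for $(X,X,Y)$ distinguishes $X$ from $Y$. ∎

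*Remark.* The soundness and completeness proofs also apply to the distributed knowledge modalities of [4]. One states Forth and saturation for the relations $\bigcap_{a\in B}\sim_a$, for nonempty groups $B$.

## 4. Proof of Theorem B

We show that a binary scheme would compress the memory of every alternating linear-space computation to two thirds of its size.

For an integer $c\ge1$, consider alternating machines with a read-only input of length $n$, a binary tape of $cn$ cells, and $O(\log n)$ further memory. Such a machine accepts if the existential player can avoid rejecting states forever. Let $\mathrm{Safe}(c)$ be the resulting class of languages.

Alternating linear space equals $\mathrm{DTIME}(2^{O(n)})$ [14]. This class is closed under complement, and our acceptance condition is dual to the usual one. Hence
$$\bigcup_c\mathrm{Safe}(c)=\mathrm{DTIME}(2^{O(n)}).\tag{1}$$

**Lemma 1.** *Let $\mathcal L\in\mathrm{Safe}(3c)$. To each input $w$ of length $n$ one can associate a finite one-dimensional model over 28 agents, and two facets, that are equivalent exactly when $w\in\mathcal L$. Moreover:*

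- *vertices have names consisting of a block of $cn$ bits and $O(\log n)$ further bits;*
- *degrees are bounded independently of $w$, and the blocks of adjacent vertices differ in at most one bit;*
- *the colour, valuation and neighbours of a vertex are computable in space $O(\log n)$ from its name and $w$, and the two facets are computable in space $O(\log n)$ from $w$.*

**Proof.**

**Step 1: three automata.** Split the binary tape into three circular tapes of $cn$ cells, initially zero. Using counters, we may assume that the heads on tapes 1 and 2 only advance. We may also assume that each step is one of the following:

- an advance, a flip of the scanned bit, or a read, on tape 1 or 2;
- an existential or universal choice between two successors (possibly equal), not involving tapes 1 and 2.

Use the ten letters
$$\Sigma=\{\mathsf{adv}_i,\mathsf{flip}_i,\mathsf{zero}_i,\mathsf{one}_i:i=1,2\}\cup\{\mathsf{left},\mathsf{right}\}.$$

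The states of the automaton $G$ record the content and head position of tape 1. The letters $\mathsf{adv}_1$ and $\mathsf{flip}_1$ act as their names say. There is a loop labelled $\mathsf{zero}_1$ or $\mathsf{one}_1$, according to the scanned bit. The other six letters are loops at every state. Define $H$ in the same way for tape 2.

Encode the rest of a configuration by a string of $\lambda=cn+O(\log n)$ bits, beginning with the content of tape 3. The automaton $K$ has two states, $t$ and $t^*$, for each $t\in\{0,1\}^\lambda$. Every letter of $\Sigma$ labels transitions $t^*\to t^*$ and $t^*\to t$.

If $t$ is rejecting or ill-formed, it has no outgoing transitions. Otherwise:

- an advance or flip leads to the successor under the corresponding letter;
- a read on tape $i$ leads to the two possible successors under $\mathsf{zero}_i$ and $\mathsf{one}_i$;
- a universal choice leads to one successor under $\mathsf{left}$ and to the other under $\mathsf{right}$;
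- an existential choice leads to both successors under $\mathsf{left}$;
- every letter not used in this way leads to $t^*$.

Let $(g_0,h_0,t_0)$ be the initial configuration.

Adjacency in a complex is symmetric, so we must also control backward moves. Add two letters $s_1,s_2$. Give $G$ a new start state $\hat g$, with two internally disjoint paths to $g_0$ labelled $s_1^{\lambda+1}$ and $s_2^{\lambda+1}$. Do the same for $H$, with start state $\hat h$.

Give $K$ two new start states $d_1,d_2$. From $d_i$, add:

- a path to $t_0$ labelled $s_i^{\lambda+1}$;
- a complete binary tree of depth $\lambda+1$, directed away from $d_i$, with all transitions labelled $s_{3-i}$. Its leaves at addresses $t0$ and $t1$ are the states $t$ and $t^*$.

*If $w$ is accepted*, there is a set $S$ of state triples that contains both $(\hat g,\hat h,d_i)$ and has the following property. Whenever the first two components move along the same letter, both forwards or both backwards, the third can make such a move and stay in $S$.

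Indeed, let $S$ consist of:

- the two start triples;
- all configurations $(g,h,t)$ winning for the existential player;
- all triples $(g,h,t^*)$;
- all triples of interior nodes of equal depth on paths or trees labelled with the same $s_i$.

Forward $\Sigma$-moves follow the winning strategy or go to a starred state. Backward $\Sigma$-moves go to a starred state. Forward moves along a path of $K$ end at the winning initial configuration. Forward moves along a tree can end at a starred leaf. A backward $s_i$-move from any $t$ or $t^*$ goes to its parent in the $s_i$-tree. Backward moves from interior nodes go to their parents.

*If $w$ is rejected*, there is a finite rooted tree $T$, with edges labelled by letters, that maps to $G$ at $\hat g$ and to $H$ at $\hat h$, but to $K$ at neither $d_1$ nor $d_2$. Here a map must send downward edges to transitions with the same letter.

First construct such a tree for each losing configuration $(g,h,t)$, by induction on the time needed to force rejection. For a rejecting configuration, take one edge labelled $\mathsf{left}$. Otherwise take an edge labelled with the letter of the next step, following the universal player's strategy if there is a choice. Below it, attach the trees of all successors under that letter, with their roots identified. Finally, let $T$ have two paths from its root, labelled $s_1^{\lambda+1}$ and $s_2^{\lambda+1}$, each followed by the tree of $(g_0,h_0,t_0)$.

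**Step 2: the model.** Turn each automaton into an undirected graph, called a *branch*. Give its states the colour $\mathsf{st}$. Replace each transition $t\xrightarrow{\sigma}t'$ by a path from $t$ to $t'$ through two new vertices, coloured $\sigma^+$ and $\sigma^-$ in that order. Add a *connector*, coloured $\mathsf{con}$, adjacent to the start state or states.

The graph $M$ has a vertex $r$, coloured $\mathsf{top}$, adjacent to two vertices $v,u$, coloured $\mathsf{hub}$.

- The hub $v$ is adjacent to the connectors of a $G$-branch, an $H$-branch and a $K$-branch.
- The hub $u$ is adjacent to the connectors of a further $H$-branch and a further $K$-branch.

Let $E$ consist of $u$ and its two branches. Let $N$ be a copy of $M-E$, and let $r',v'$ be the copies of $r,v$. One atom $p_{\mathsf{con}}$ is true exactly at the connectors of $G$- and $K$-branches. All other atoms are false.

Regard $M\sqcup N$ as a one-dimensional complex. It has $2\cdot12+4=28$ colours. The two facets are $\{r,v\}$ and $\{r',v'\}$.

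**Step 3: rejection implies inequivalence.** Define recursively
$$\theta_T=(p_{\mathsf{st}}\vee\neg p_{\mathsf{st}})\wedge\bigwedge_{(\sigma,T')}\Diamond_{\mathsf{st}}\Diamond_{\sigma^+}\Diamond_{\sigma^-}\theta_{T'},$$
where $(\sigma,T')$ ranges over the edges at the root of $T$ and the subtrees below them. At a state, $\theta_T$ is true if $T$ maps there, and undefined otherwise.

Put $\psi=\Diamond_{\mathsf{hub}}(p_{\mathsf{con}}\wedge\Diamond_{\mathsf{con}}\theta_T)$. The formula in parentheses has values $1,0,\bot$ at $G$-, $H$- and $K$-connectors respectively. So $\psi$ is true at $v$ and $v'$, and false at $u$. Hence $\Diamond_{\mathsf{top}}\neg\psi$ is true at $r$ and false at $r'$.

**Step 4: acceptance implies equivalence.** Consider the following property of a set of triples of equally coloured vertices.

> **(F)** If $(x,z,y)$ is in the set and $x',z'$ are equally coloured neighbours of $x,z$, then $y$ has a neighbour $y'$ with $(x',z',y')$ in the set.

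Extend $S$ to the three branches. Add the triple of connectors. For every three $\sigma$-transitions whose sources and targets both form triples in $S$, add the triple of their $\sigma^+$-vertices and the triple of their $\sigma^-$-vertices. By Step 1, the extended $S$ has property (F).

Let $R$ consist of the equally coloured triples $(x,z,y)$ of $M\sqcup N$ that satisfy
$$y\in E\ \Longrightarrow\ x\in E\text{ or }z\in E\tag{2}$$
and are top vertices, hubs, or branch vertices of one of these kinds:

- (a) $y$ and $x$ are copies of the same vertex;
- (b) $y$ and $z$ are copies of the same vertex, and neither $x$ nor $y$ lies in an $H$-branch;
- (c) $x,z,y$ are copies of the components of a triple in $S$.

In each case $x$ and $y$ have the same valuation. Also $(y,x,x)\in R$: this operation sends kind (a) to (a), and kinds (b) and (c) to (b).

We check (F) for $R$. For moves within branches, copy $x$, copy $z$, or use $S$, according to the kind. For moves from connectors to hubs, or from hubs to top vertices, the reply is unique and preserves (2). For moves from top vertices, reply with $v$ or $v'$.

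It remains to treat moves from hubs to connectors. If $y$ has a branch of the same automaton as $x'$, use (a). Otherwise $x'$ is a $G$-connector and $y=u$. Then $x\ne u$, so (2) forces $z=u$. Thus $z'$ is a $K$- or $H$-connector. Reply with the $K$-connector of $u$, using (b) or (c) respectively.

Now, if $(x,z,y)\in R$ and $\varphi\in D(x)\cap D(z)$, then $\varphi(y)=\varphi(x)$. The proof is by induction, as in Section 3. For $\varphi=\Diamond_a\eta$, take faces $X\ni x$ and $Z\ni z$ with colour set $A(\eta)\cup\{a\}$ such that $\eta(X)=\varphi(x)$ and $\eta(Z)\ne\bot$. Both are vertices or both are edges. By (F), some face $Y\ni y$ is related to them vertex by vertex. Induction on the basic components of $\eta$ gives $\eta(Y)=\eta(X)$. So $\varphi(y)\ge\varphi(x)$, and $(y,x,x)\in R$ gives the reverse inequality.

The relation $R$ contains $(r,r,r')$, $(r',r',r)$, $(v,v,v')$ and $(v',v',v)$. Hence $\{r,v\}\equiv\{r',v'\}$.

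**Step 5: names.** The block of an original automaton state is its tape content. A node of a binary tree is named by its address, padded with zeros, and its depth; the first $cn$ bits form the block. A subdivision vertex uses the block of the source of its transition. All other vertices have the zero block. The remaining information fits in $O(\log n)$ bits.

A machine configuration has boundedly many successors and predecessors, computable in logarithmic space. Each changes at most one bit of the block. The same holds for the added paths and trees. This gives the listed properties. ∎

**Lemma 2.** *If a binary scheme captures modal equivalence on finite one-dimensional models over 28 agents, then $\mathrm{Safe}(3c)\subseteq\mathrm{Safe}(2c)$ for every $c\ge1$.*

**Proof.** Put the $\Phi_i$ in negation normal form. On the model of Lemma 1, consider the following game. At position $(i,X,Y)$, play the usual evaluation game for $\Phi_i(X,Y)$. On reaching an atom $R_j(X',Y')$, continue from $(j,X',Y')$. Other literals decide the play, and the existential player wins infinite plays.

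Every solution gives her a winning strategy, and her winning positions form a solution. So she wins from $(1,X,Y)$ exactly when the scheme relates $X$ to $Y$.

An edge is named by one block and $O(\log n)$ further bits. A position therefore takes $2cn+O(\log n)$ bits.

While $\Phi_i$ is evaluated, only boundedly many facets are chosen, each within bounded distance of $X$ or $Y$. Store each of them by its $O(\log n)$ further bits and the boundedly many positions at which its block differs from that of $X$ or $Y$. Moves and literals can then be evaluated in $O(\log n)$ extra space.

At an atom $R_j(X',Y')$, overwrite the two blocks in place. This is possible because the two new bits in each position depend only on the two old bits there and on the stored differences. Thus the game is played by a $\mathrm{Safe}(2c)$ machine. ∎

Suppose such a scheme exists. For $c\ge5$ we have $2\lceil c/3\rceil<c$. So Lemma 2 gives $\mathrm{Safe}(c)\subseteq\mathrm{Safe}(4)$ for all $c$.

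A $\mathrm{Safe}(4)$ machine has $2^{4n}n^{O(1)}$ configurations, and its game can be solved in time polynomial in that number. By (1), we get $\mathrm{DTIME}(2^{O(n)})\subseteq\mathrm{DTIME}(2^{dn})$ for one fixed $d$. This contradicts the time hierarchy theorem.

Finally, apply Lemma 1 with three tapes of one cell each. Its construction is then a logarithmic-space reduction from alternating logarithmic space, which equals P [14]. Membership in P follows from Theorem A. ∎

## 5. Proof of Theorem C

Let $\mathcal K$ be the class of all models or the class of finite models. The "if" directions follow from soundness in Theorem A, so we prove the converses.

Fix a finite set of atoms that contains those of the given formula and at least one for each agent. We may work with models in which all other atoms are false, and omit those atoms from the language. There are then only finitely many formulas of depth at most $k$, up to equality of values at all faces.

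Let $\theta_k(X)$ be the conjunction of representatives of those true at $X$. It is true at $Y$ exactly when $X\sqsubseteq_kY$.

### 5.1 Products

A *homomorphism* is a colour-preserving map of vertices that sends faces to faces. It need not preserve valuations. Note that a face mapped onto a facet is itself a facet.

The *product* $M\times N$ has as vertices the pairs of equally coloured vertices. Its faces are
$$X\times Z=\{(X_a,Z_a):a\in\chi(X)\cap\chi(Z)\},$$
for faces $X,Z$ with a common colour. **Its valuation is taken from the first factor.**

We allow arbitrary faces as values of free variables in WK, and we delete vacuous quantifiers. Let $A_x(\alpha)$ be the set of agents of the atomic subformulas of $\alpha$ that contain a free occurrence of $x$.

**Lemma 3.** *Let $\alpha(x_1,\dots,x_m)$ be a WK formula.*

- *(a) $\alpha(\bar X)=\bot$ unless $A_{x_i}(\alpha)\subseteq\chi(X_i)$ for all $i$. When these inclusions hold, the value depends only on the faces $X_i|A_{x_i}(\alpha)$. Consequently, in $\exists y\,\beta$ the variable $y$ may range over the faces with colour set exactly $A_y(\beta)$.*
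- *(b) Homomorphisms preserve definedness of $\alpha$.*
- *(c) $\alpha(\bar X\times\bar Z)=\alpha(\bar X)$ if $\alpha(\bar Z)\ne\bot$, and $\alpha(\bar X\times\bar Z)=\bot$ otherwise.*

**Proof.** Parts (a) and (b) are immediate inductions. For the last assertion of (a), note that every face extends to a facet.

In (c), atoms and connectives are immediate. For $\exists y\,\beta$, put $B=A_y(\beta)$. The faces of the product with colour set $B$ are the $Y\times W$ with $\chi(Y)=\chi(W)=B$. By induction, the maximum over these is $\max_Y\beta(\bar X,Y)$ if some $\beta(\bar Z,W)$ is defined, and is $\bot$ otherwise. ∎

The lemma also applies to $L^-$, through its translation into WK.

### 5.2 The complex of definedness types

Let $T_k$ be the finite complex whose vertices are the sets $D_k(v)$, for vertices $v$ of arbitrary models. The vertex $D_k(v)$ has the colour of $v$. The faces are the sets
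$$D_k[X]=\{D_k(v):v\in X\},$$
for faces $X$ of arbitrary models. Give $T_k$ any valuation. For a set $t$ of formulas, let $t|_j$ be its part of depth at most $j$.

**Lemma 4.**

- *(a) If two faces of $T_k$ have the same colours, their colourwise intersection is a face.*
- *(b) If $f:N\to T_k$ is a homomorphism, then $D_k(w)\subseteq f(w)$ for every vertex $w$.*
- *(c) Let $j\le k$. Let $\sigma$ be a face and $t$ an $a$-vertex of $T_k$, with $t|_j=\sigma_a|_j$. Then some face $\rho$ with the colours of $\sigma$ satisfies $\rho_a\supseteq t$ and $\rho_b|_j=\sigma_b|_j$ for all its colours $b$.*

**Proof.** (a) Take the product of two realizing faces and apply Lemma 3(c).

(b) We claim that if $\varphi$ has depth at most $k$ and is defined at the face $D_k[X]$ of $T_k$, then it is defined at $X$. Use induction on $\varphi$; only $\varphi=\Diamond_a\psi$ needs an argument. In this case $\psi$ is defined at some $D_k[X']$ with $D_k(X'_a)=D_k(X_a)$. By induction $\psi\in D(X')$, so $\varphi\in D_k(X'_a)=D_k(X_a)$. The claim and Lemma 3(b) give (b).

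(c) In two disjoint models, realize $\sigma$ by a face $V$ and $t$ by a vertex $w$. Identify $V_a$ with $w$. Sending each vertex to its original set $D_j$ is a well-defined homomorphism from the glued complex to $T_j$. By (b), gluing enlarges no set $D_j$. By Lemma 3(b), it shrinks no set $D_k$. Take $\rho=D_k[V]$, computed in the glued complex. ∎

### 5.3 Turning modal equivalence into bisimilarity

Equivalent models can fail to be bisimilar because one of them has extra facets that carry no new information. The next construction adds all such facets at once, up to depth $k$. It preserves finiteness and is invisible to all of WK.

**Proposition 5.** *For each $k$ there is a construction $M\mapsto M^*$, preserving finiteness, with a map $X\mapsto X^*$ on facets, such that:*

1. *$\alpha(X^*)=\alpha(X)$ for every WK formula $\alpha(x)$;*
2. *if facets $X$ of $M$ and $Y$ of $N$ satisfy $X\equiv_kY$, then $X^*$ and $Y^*$ are $k$-bisimilar.*

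**Proof.**

*An auxiliary complex.* We need a finite complex $Q$ in which every $a$-vertex lies in a facet with colour set $B$, for every $B\ni a$ with $|B|\ge2$.

Choose a prime $p>2^{|A|}$ and injections $\gamma:A\to\mathbb Z_p$ and $\iota:2^A\to\mathbb Z_p$. On the vertex set $A\times\mathbb Z_p$, take the sets
$$\{(b,\ g+\iota(B)\gamma(b)):b\in B\},\qquad |B|\ge2,\ g\in\mathbb Z_p .$$
Two distinct such sets share at most one vertex. They are therefore the facets of a suitable $Q$.

*The construction.* Let $M^*$ be the subcomplex of $M\times T_k\times Q$ induced by the vertices
$$(v,t,q)\quad\text{with}\quad t\subseteq D_k(v).$$
The projection $\pi:M^*\to M$ preserves valuations. Fix a facet $F$ of $Q$ with all colours. The map $v\mapsto(v,D_k(v),F_{\chi(v)})$ is a homomorphism and a section of $\pi$. Let $X^*$ be the image of $X$. It is a facet because $\pi X^*=X$.

By Lemma 4(a), the map
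$$\mu:M\times M^*\to M^*,\qquad\mu(w,(v,t,q))=(w,\ t\cap D_k(w),\ q)$$
is a homomorphism. It satisfies $\mu(\pi z,z)=z$ and $\pi\mu(w,z)=w$.

*Proof of 1.* We show by induction on $\alpha$ that, for faces $\bar P$ of $M^*$,
$$\alpha(\bar P)\ne\bot\quad\Longrightarrow\quad\alpha(\bar P)=\alpha(\pi\bar P).\tag{3}$$
Only $\alpha=\exists y\,\beta$ needs an argument. Induction gives $\alpha(\bar P)\le\alpha(\pi\bar P)$.

For the converse, choose faces $P'$ of $M^*$ and $Y$ of $M$, both with colour set $A_y(\beta)$, such that
$$\beta(\bar P,P')\ne\bot\qquad\text{and}\qquad\beta(\pi\bar P,Y)=\alpha(\pi\bar P).$$
By Lemma 3(c), $\beta$ is defined at $(\pi\bar P\times\bar P,\ Y\times P')$. Applying $\mu$ shows that it is defined at $(\bar P,\ \mu(Y\times P'))$. By induction, its value there is $\beta(\pi\bar P,Y)$. This proves (3).

Lemma 3(b), applied to $\pi$ and to its section, shows that $\alpha$ is defined at $X^*$ exactly when it is defined at $X$. Together with (3), this proves 1.

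*Types in $M^*$.* We claim that
$$D_k(v,t,q)=t.\tag{4}$$
The inclusion $\subseteq$ is Lemma 4(b).

For $\supseteq$, realize $t$ by a vertex $w$ of a model $M'$. Choose a facet $F'\ni q$ of $Q$ with all colours. The map
$$(v',w')\mapsto(v',\ D_k(v')\cap D_k(w'),\ F'_{\chi(v')})$$
is a homomorphism $M\times M'\to M^*$ that sends $(v,w)$ to $(v,t,q)$. Since $D_k(v,w)=D_k(v)\cap t=t$, Lemma 3(b) gives the inclusion.

*Proof of 2.* By 1, it suffices to show that, for $j\le k$, any facets $P$ of $M^*$ and $P'$ of $N^*$ with $P\equiv_jP'$ are $j$-bisimilar. We use induction on $j$. Colours and valuations agree, which settles $j=0$.

Let $j\ge1$, and let $U\sim_aP$ be a facet. By induction and symmetry, it suffices to find a facet $U'\sim_aP'$ with $U\equiv_{j-1}U'$.

If $U$ is a single vertex, then $U=P$, and we take $U'=P'$. Otherwise let $B=\chi(U)$, so $|B|\ge2$, and let $\sigma$ be the $T_k$-component of $U$.

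The formula $\Diamond_a\theta_{j-1}(U)$ is true at $P$, and hence at $P'$. So there is a face $V\ni P'_a$ with $U\sqsubseteq_{j-1}V$. Restricting it, we may assume $\chi(V)=B$. Let $W=\pi V$, and let $\sigma'$ be the $T_k$-component of $V$. By (4),
$$\sigma_b|_{j-1}\subseteq\sigma'_b\quad(b\in B),\qquad\sigma_a|_{j-1}=\sigma'_a|_{j-1}.$$

Apply Lemma 4(c) to $\sigma$ and $t=\sigma'_a$ at depth $j-1$, obtaining $\rho$. Let $\sigma''$ be the colourwise intersection of $\rho$ and $\sigma'$. It is a face of $T_k$, and for all $b\in B$,
$$\sigma''_a=\sigma'_a,\qquad\sigma''_b|_{j-1}=\sigma_b|_{j-1},\qquad\sigma''_b\subseteq D_k(W_b).$$

Choose a facet $F''$ of $Q$ with colour set $B$ that contains the $Q$-coordinate of $P'_a$. Then $U'=W\times\sigma''\times F''$ is a face of $N^*$ containing $P'_a$. It is a facet because $F''$ is.

By (4), the same formulas of depth at most $j-1$ are defined at $U$ and at $U'$. For each such $\varphi$, (3) gives
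$$\varphi(U')=\varphi(W)=\varphi(V)=\varphi(U).$$
So $U\equiv_{j-1}U'$. ∎

### 5.4 Locality

Call a model *linear* if distinct facets share at most one vertex.

**Lemma 6.** *Every facet of a model in $\mathcal K$ is ordinarily bisimilar to a facet of a linear model in $\mathcal K$. If an FO formula $\tau(x)$ is invariant under ordinary bisimulation on $\mathcal K$, then it is invariant under $k$-bisimilarity on $\mathcal K$ for some $k$.*

**Proof.** Fix integers $k,r\ge1$. Form the bipartite incidence graph of the vertices and facets of $M$, using $r+1$ copies of each facet that has at least two vertices. Take a covering graph of girth greater than $4k+4$. It can be chosen finite when $M$ is finite, by residual finiteness of free groups.

The cover has no 4-cycles, so it is the incidence graph of a linear model $M'$. The covering map is an ordinary bisimulation. This proves the first assertion.

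By Gaifman's theorem [15], $\tau(x)$ is equivalent to a Boolean combination of sentences and formulas relativized to the radius-$k$ ball around $x$, for some $k\ge1$. In the cover, the radius-$(2k+1)$ ball around a facet is a rooted tree, labelled by colours and valuations. The radius-$k$ ball of the facet structure is first-order definable in this tree, by a definition independent of $r$. Translate the local formulas into sentences about the tree, and let $r$ bound their quantifier ranks.

Let facets $X$ of $M$ and $Y$ of $N$ be $k$-bisimilar. Choose lifts $X',Y'$ and consider their trees. We claim that $(k-d)$-bisimilar facet nodes at depth $2d$ have subtrees that agree on all sentences of rank $r$, provided the nodes are roots or have parents of the same colour.

Use downward induction on $d$. The vertex children of the two nodes match in colour and valuation, which settles $d=k$. If $d<k$, the same $(k-d-1)$-bisimilarity classes occur below matching vertex children. Each occurs at least $r$ times, since it occurs at least $r+1$ times around that vertex and only the parent is omitted. The claim follows from the standard Ehrenfeucht–Fraïssé composition argument, as $r$ rounds can visit at most $r$ child subtrees.

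Thus $X'$ and $Y'$ agree on the local formulas. In $M'\sqcup N'$ they also agree on all sentences, and hence on $\tau$. Bisimulation invariance transfers this to $X$ and $Y$. ∎

### 5.5 Proof of parts 2 and 3

Suppose $\tau$ is invariant under ternary bisimilarity. Then it is invariant under ordinary bisimulation.

It is also invariant under $\equiv$. For finite models this is Theorem A. For arbitrary models, first pass to $\omega$-saturated elementary extensions. These are again facet structures, because facet structures are axiomatized by the following first-order conditions:

- each $\sim_a$ is symmetric and transitive, and each $x$ satisfies $x\sim_ax$ for some $a$;
- $p_a$ holds only where $x\sim_ax$, and is constant on $\sim_a$-classes;
- if $x\sim_ay$ for every $a$ with $x\sim_ax$, then $x=y$.

One recovers the model by taking the $\sim_a$-classes as $a$-vertices.

Choose $k$ by Lemma 6. If $X\equiv_kY$, Proposition 5 gives $X\equiv X^*$ and $Y\equiv Y^*$, with $X^*$ and $Y^*$ $k$-bisimilar. So $\tau$ is constant on $\equiv_k$-classes. There are finitely many of these, and each is defined by a Boolean combination of statements "$\varphi$ is true". This proves part 2.

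Now suppose $\tau$ is preserved along $\preceq$. As above, it is preserved along $\sqsubseteq$ and is constant on $\equiv_k$-classes for some $k$.

Let $\tau(X)$ hold and $X\sqsubseteq_kY$. Then $Y\times X$ projects onto $X$, so it is a facet. By Lemma 3(c),
$$X\equiv_kY\times X\sqsubseteq Y.$$
Hence $\tau(Y)$ holds. Therefore $\tau$ is equivalent to the disjunction of the finitely many statements "$\theta_k(X)$ is true", for $X$ satisfying $\tau$. This proves part 3.

### 5.6 Proof of part 1

Let $\alpha(x)$ be a WK formula invariant under ordinary bisimulation on $\mathcal K$. By induction on formulas, "$\alpha=1$" and "$\alpha=0$" are FO-definable. Lemma 6 and Proposition 5 therefore give $k$ such that, for facets of models in $\mathcal K$,
$$X\equiv_kY\quad\Longrightarrow\quad\alpha(X)=\alpha(X^*)=\alpha(Y^*)=\alpha(Y).\tag{5}$$

A disjunction over equivalence classes does not yet define $\alpha$, because one undefined disjunct makes the whole disjunction undefined. We must use only formulas that are defined wherever $\alpha$ is.

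Let $\Omega$ be the model consisting of one facet with all colours and all atoms false. We also write $\Omega$ for that facet. Every WK formula is defined there.

Choose facets $Z_1,\dots,Z_m$ representing the $\equiv_{k+1}$-classes on which $\alpha$ is defined. By Lemma 6, we may take them in linear models in $\mathcal K$. The set $B=\bigcap_i\chi(Z_i)$ contains $A_x(\alpha)\ne\emptyset$. Put
$$W=Z_1\times\dots\times Z_m,\qquad\Delta=D_{k+1}(W).$$
By Lemma 3(c), $\alpha(W)\neq\bot$. Also, $\Delta$ is the set of formulas of depth at most $k+1$ that are defined at every facet in $\mathcal K$ where $\alpha$ is defined.

**Claim 1.** *If $\alpha(X)\ne\bot$ and the facets $X,Y$ agree on $\Delta$, then $\alpha(Y)=\alpha(X)$.*

Both facets contain the colours $B$. Lemma 3(c) gives
$$X\times W\equiv_{k+1}Y\times W,\qquad\alpha(X\times W)=\alpha(X),\qquad\alpha(Y\times W)=\alpha(Y).$$

Suppose $|B|\ge2$. By linearity, the $i$th projection of any face containing $W$ lies in $Z_i$. So $W$ is a facet. Hence $X\times W$ and $Y\times W$ are facets, and (5) applies.

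Suppose $B=\{a\}$. Then $X\times W$ and $Y\times W$ are vertices $v$ and $v'$. Choose a $\sqsubseteq_k$-maximal facet $P$ among those containing $v$. Transferring formulas $\Diamond_a\theta_k(\cdot)$ between $v$ and $v'$ gives facets $P'\ni v'$ and $P''\ni v$ with
$$P\sqsubseteq_kP'\sqsubseteq_kP''.$$
By maximality, $P\equiv_kP'$. Since $A_x(\alpha)=\{a\}$, Lemma 3(a) and (5) give $\alpha(v)=\alpha(P)=\alpha(P')=\alpha(v')$. This proves Claim 1.

**Claim 2.** *For a facet $Y$, $\alpha(Y)\ne\bot$ if and only if $\Delta\subseteq D(Y)$.*

The forward direction follows from the description of $\Delta$. Conversely, suppose $\Delta\subseteq D(Y)$. The facets $\Omega\times Z_1$ and $\Omega\times Y$ both agree with $\Omega$ on $\Delta$, and $\alpha$ is defined at the first. By Claim 1, it is defined at the second. By Lemma 3(b), it is defined at $Y$.

Finally, fix finitely many representatives of the formulas in $\Delta$. For a facet $X$ with $\alpha(X)\ne\bot$, let $\delta_X$ be the conjunction of the representatives true at $X$. Since $\Delta$ is closed under negation, Claim 2 shows that $\delta_X$ is defined exactly where $\alpha$ is. It is true exactly at the facets that agree with $X$ on $\Delta$.

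There are finitely many formulas $\delta_X$. By Claim 1,
$$\bigvee_{X:\ \alpha(X)=1}\delta_X$$
has the same value as $\alpha$ at every facet in $\mathcal K$. If $\alpha$ is never true, use $\delta_\Omega\wedge\neg\delta_\Omega$ instead. ∎

## 6. Scope

Theorems A and C hold for every finite set of at least two agents. We have not optimized the number 28 in Theorem B, and the cases $3\le|A|\le27$ are not settled here. Theorem C is proved for individual knowledge, the setting of [1]; we do not claim it for distributed knowledge.
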